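\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\hypersetup{hidelinks}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newcommand{\LS}{\mathsf{LS}}
\newcommand{\Eq}{\operatorname{Eq}}

\title[Counting Boxes by Monotonicity]{Counting Boxes in Infinite Words by Monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bell recently showed that, for an infinite word of linearly bounded subword
complexity, the number of maximal extendable boxes of length $n$ and of a given
positive dimension is eventually an affine function of $n$. We give a short
proof. The main observation is that a maximal box can be lengthened to a maximal
box at either end, provided that end is far from its first branching position.
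The relevant counts are therefore monotone, and since they are also bounded, they
stabilize. We also show that Bell's regularity theorem for automatic words can be
deduced from the affine growth theorem using a single first-order formula.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite alphabet $\Sigma$ and a right-infinite word
${\bf w}=w_0w_1\cdots$ over it, and write $p_{\bf w}(n)$ for the number of
distinct subwords (blocks of consecutive letters) of ${\bf w}$ of length $n$. We
denote by $\sigma$ the map on $\Sigma^{\mathbb N}$ that deletes the first letter.
By a \emph{subshift} we mean a nonempty set $X\subseteq\Sigma^{\mathbb N}$ that
is closed in the product topology and satisfies $\sigma(X)\subseteq X$. The
smallest subshift containing ${\bf w}$ is denoted by $X_{\bf w}$. Its elements
are the infinite words all of whose prefixes are subwords of ${\bf w}$.

The objects counted in this note were introduced by Bell \cite{Bell}. An
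$n$-\emph{box} is a set of words of the form
\[
B=S_0S_1\cdots S_{n-1},\qquad \emptyset\ne S_i\subseteq\Sigma,
\]
and its \emph{dimension} is $\sum_i(|S_i|-1)$. We say that $B$ \emph{branches}
at position $i$ if $|S_i|\ge2$. Given a subshift $X$, the box $B$ is
\emph{extendable} if $B{\bf z}\subseteq X$ for some infinite word ${\bf z}$. It
is \emph{maximal} if, in addition, no other extendable $n$-box contains it. Let
$B_X(n)$ be the number of maximal extendable $n$-boxes, and let $B_X^{(d)}(n)$ be
the number of those having dimension $d$. When $X=X_{\bf w}$ we use the subscript
${\bf w}$ instead. The interest of these numbers comes from work of Bell and
Greenfeld \cite{BG}, by which they count irreducible components of spaces of
truncations of point modules over the monomial algebra attached to ${\bf w}$.

For example, take ${\bf w}=0^m10^\infty$. Then $X_{\bf w}$ consists of $0^\infty$
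and the words $0^i10^\infty$ with $i\le m$, and the maximal extendable $n$-boxes
are
\[
\{0\}^i\{0,1\}\{0\}^{n-1-i},\qquad 0\le i\le\min(m,n-1).
\]
Hence $B_{\bf w}^{(1)}(n)=\min(n,m+1)$. This function is eventually affine, but
only from $n=m+1$ on, although $p_{\bf w}(n)\le2n$ for all $m$ and all $n\ge1$.

Our main purpose is to give a short proof of the following result.

\begin{theorem}[Bell {\cite[Theorem 1.1]{Bell}}]\label{thm:affine}
Let $C>0$, and let ${\bf w}$ be a right-infinite word with $p_{\bf w}(n)\le Cn$
for all large $n$. Then no extendable box has dimension greater than $C+1$, and
for each $d\ge1$ there exist integers $\alpha_d\ge0$ and $\beta_d$ with
\[
B_{\bf w}^{(d)}(n)=\alpha_dn+\beta_d\qquad\text{for all large }n.
\]
\end{theorem}

The only earlier proof we know of is the one in \cite{Bell}, and most of its work
goes into describing the boxes. Trees of left extensions, together with a
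periodicity argument, yield a finite family of infinite boxes in which every
extendable box of positive dimension appears as a window
\cite[Lemma 4.4]{Bell}. Equality, containment and strict containment between
shifted windows are then shown to stabilize, in three separate cases
\cite[Lemma 4.5]{Bell}.

We dispense with both steps. Instead of deciding which boxes are maximal, we show
that a maximal box gives rise to a longer one. This yields inequalities between
the counts, and inequalities suffice, because a bounded monotone sequence of
integers is eventually constant. The rest of the argument follows Bell, and we
include it in full: the finiteness and dimension bounds at the start, the sorting
of boxes by first branching position, and the summation at the end.

As in \cite{Bell}, we prove the result more generally for subshifts
(Theorem~\ref{thm:subshift}). This is the form from which the application to
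semiprime monomial algebras is derived in \cite[\S7]{Bell}.

We also shorten the proof of the other main result of that paper.

\begin{theorem}[Bell {\cite[Theorem 1.2]{Bell}}]\label{thm:automatic}
If ${\bf w}$ is $k$-automatic, then the sequence $B_{\bf w}(n)$ is $k$-regular.
\end{theorem}

Bell encodes boxes of all dimensions by tuples of integers and applies the
enumeration method of Charlier, Rampersad, and Shallit \cite{CRS}. He also points
out that, given Theorem~\ref{thm:affine}, the difficulty is confined to dimension
zero. We use the same method but treat dimension zero directly, so that no
encoding of boxes is needed.

In \S\ref{sec:background} we state the facts about automatic sequences needed for
Theorem~\ref{thm:automatic}. Theorem~\ref{thm:affine} is proved in
\S\ref{sec:affine}, which uses no outside results, and
Theorem~\ref{thm:automatic} is proved in \S\ref{sec:regular}. We close with a
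question in \S\ref{sec:question}.

\section{Background on automatic sequences}\label{sec:background}

This section is used only in \S\S\ref{sec:regular}--\ref{sec:question}. Fix
$k\ge2$. The word ${\bf w}$ is $k$-\emph{automatic} if some finite automaton
computes $w_n$ from the base-$k$ digits of $n$. An integer sequence $a(n)$ is
$k$-\emph{regular} if its subsequences $(a(k^en+r))_{n\ge0}$, for $e\ge0$ and
$0\le r<k^e$, span a finitely generated abelian group. We need three standard
facts, for which \cite{ASbook} provides general background.
\begin{enumerate}
\item[(A)] If ${\bf w}$ is $k$-automatic, then $p_{\bf w}(n)=O(n)$ \cite{Cobham}.
\item[(B)] A sum of two $k$-regular sequences is $k$-regular, and so is every
eventually affine integer sequence \cite{AS}.
\item[(C)] Let ${\bf w}$ be $k$-automatic, and let $\varphi(i,n)$ be a
first-order formula over $\mathbb N$ built from addition, order, equality, and
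comparisons of letters $w_s=w_t$. If $\{i:\varphi(i,n)\}$ is finite for every
$n$, then its cardinality is a $k$-regular function of $n$ \cite{BHMV,CRS}.
\end{enumerate}

\section{Affine growth in positive dimension}\label{sec:affine}

Throughout this section $X$ is a subshift. Let $\mathcal L_n$ be the set of words
of length $n$ that occur in elements of $X$, and let $p_X(n)=|\mathcal L_n|$. For
$u\in\mathcal L_n$ and ${\bf z}\in X$, put
\[
\ell(u)=\#\{a\in\Sigma:au\in\mathcal L_{n+1}\},\qquad
\ell({\bf z})=\#\{a\in\Sigma:a{\bf z}\in X\}.
\]
We write $r_X(n)$ for the number of $u\in\mathcal L_n$ with $\ell(u)=0$, and
$\LS(X)$ for the set of \emph{left-special} elements of $X$, meaning those with
$\ell({\bf z})\ge2$. We assume throughout that there are $C>0$ and $D\ge0$ such
that
\begin{equation}\label{eq:hyp}
p_X(n)\le Cn\quad\text{and}\quad r_X(n)\le D\qquad\text{for all large }n.
\end{equation}

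We begin with a classical way of counting left-special words; see \cite{Cass} and
\cite[\S3]{DDMP}. The next two proofs are those of
\cite[Lemma 4.1 and Proposition 4.3]{Bell}, arranged so that the count is made
only once.

\begin{lemma}\label{lem:special}
We have $\sum_{{\bf z}\in\LS(X)}(\ell({\bf z})-1)\le C+D$. In particular,
$\LS(X)$ is finite.
\end{lemma}

\begin{proof}
Let $Z\subseteq\LS(X)$ be finite, and put
$e=\sum_{{\bf z}\in Z}(\ell({\bf z})-1)$. For large $n$ the elements of $Z$ have
distinct prefixes of length $n$, and a prefix $u$ of ${\bf z}$ satisfies
$\ell(u)\ge\ell({\bf z})$. Thus, for large $n$,
\[
p_X(n+1)-p_X(n)=\sum_{u\in\mathcal L_n}(\ell(u)-1)\ge e-D.
\]
Hence $p_X(n)\ge(e-D)n-O(1)$, which forces $e\le C+D$.
\end{proof}

\begin{prop}\label{prop:dim}
Every extendable box $B$ satisfies $\dim B\le C+D$.
\end{prop}

\begin{proof}
We may assume that $\dim B>0$. Write $B=B'SB''$, where $S$ is the coordinate at
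the first branching position, and put $s=|S|$ and $t=|B''|$. If
$B{\bf z}\subseteq X$, then each of the $t$ words in $B''{\bf z}$ has at least
$s$ left extensions in $X$. So $(s-1)t\le C+D$ by Lemma~\ref{lem:special}.
Changing one letter of a fixed word of $B''$ produces $\dim B''$ other words of
$B''$, so $\dim B''\le t-1$. Therefore
$\dim B\le(s-1)+(t-1)\le(s-1)t\le C+D$.
\end{proof}

An infinite box ${\bf T}=T_0T_1\cdots$, with $\emptyset\ne T_i\subseteq\Sigma$,
is called \emph{admissible} if ${\bf T}\subseteq X$. Such boxes are the points of
the one-sided version of the multi-choice shift of Louidor, Marcus, and Pavlov
\cite{LMP}. If ${\bf T}$ is admissible, then so is
$\sigma{\bf T}=T_1T_2\cdots$. A finite box is extendable exactly when it is a
prefix $T_0\cdots T_{n-1}$ of an admissible box. Consequently, an extendable box
remains extendable when its first or last coordinate is deleted.

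Let $\mathcal A_i$ be the set of admissible boxes that branch at position $i$,
and possibly elsewhere. Part (i) of the following lemma is essentially
\cite[Lemma 4.2]{Bell}. Part (ii) takes the place of the trees used in that
paper.

\begin{lemma}\label{lem:shift}
The numbers $|\mathcal A_i|$ are bounded, and there is an integer $M\ge0$ such
that:
\begin{enumerate}
\item[(i)] no admissible box, and hence no extendable box, has two branching
positions more than $M$ apart;
\item[(ii)] the map $\sigma:\mathcal A_{i+1}\to\mathcal A_i$ is bijective for all
$i\ge M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every member of $\mathcal A_i$ is a subset of the finite set
$\Sigma^{i+1}\LS(X)$. So $\mathcal A_i$ is finite, and each of its members has
finitely many branching positions. Choose $H\ge0$ such that no member of
$\mathcal A_0$ branches beyond position $H$. By shifting, we see that (i) holds
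for any $M\ge H$.

For $i\ge H$ the map in (ii) is injective. Indeed, if $S{\bf T}$ and $S'{\bf T}$
were distinct members of $\mathcal A_{i+1}$, then their union
$(S\cup S'){\bf T}$ would be an admissible box branching at both $0$ and $i+1>H$.
Thus $|\mathcal A_i|$ is nonincreasing for $i\ge H$. It is therefore bounded, and
constant from some $M\ge H$ on. For $i\ge M$ our injections are then bijections.
\end{proof}

We come to the main step. Fix $d\ge1$. For $i,j\ge0$, let $h(i,j)$ be the number
of maximal extendable $(i+j+1)$-boxes of dimension $d$ whose first branching
position is $i$. Such a box has $i$ coordinates before that position and $j$
after it.

\begin{lemma}\label{lem:monotone}
The function $h$ is bounded, and with $M$ as in Lemma~\ref{lem:shift} we have
\[
h(i,j)\le h(i+1,j)\quad\text{if }i\ge M,\qquad\quad
h(i,j)\le h(i,j+1)\quad\text{if }j\ge M.
\]
\end{lemma}

\begin{proof}
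Each box $B$ counted by $h(i,j)$ is a prefix of some ${\bf T}\in\mathcal A_i$.
Hence $h(i,j)\le|\mathcal A_i|$, and $h$ is bounded.

Suppose that $i\ge M$. By Lemma~\ref{lem:shift}(ii) there is a nonempty
$S\subseteq\Sigma$ with $S{\bf T}$ admissible, so $SB$ is extendable. Let $S'B'$
be any extendable box with $S'\supseteq S$ and $B'\supseteq B$. Since $B'$ is
extendable and $B$ is maximal, $B'=B$. Since $S'B$ branches at $i+1>M$,
Lemma~\ref{lem:shift}(i) gives $|S'|=1$, and so $S'=S$. This shows both that $S$
is a singleton and that $SB$ is maximal. Thus $SB$ is counted by $h(i+1,j)$.
Distinct boxes $B$ give distinct boxes $SB$, which proves the first inequality.

Suppose that $j\ge M$, and let $S=T_{i+j+1}$, so that $BS$ is extendable. If
$B'S'$ is extendable with $B'\supseteq B$ and $S'\supseteq S$, then again $B'=B$.
Also $|S'|=1$, because the last position lies at distance $j+1>M$ from the
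branching position $i$. So $BS$ is counted by $h(i,j+1)$, and the second
inequality follows in the same way.
\end{proof}

\begin{theorem}[Bell {\cite[Theorem 4.6]{Bell}}]\label{thm:subshift}
Let $X$ be a subshift satisfying \eqref{eq:hyp}. Then no extendable box has
dimension greater than $C+D$, and for each $d\ge1$ there exist integers
$\alpha_d\ge0$ and $\beta_d$ with $B_X^{(d)}(n)=\alpha_dn+\beta_d$ for all large
$n$. In particular, $\sum_{d\ge1}B_X^{(d)}(n)$ is eventually affine.
\end{theorem}

\begin{proof}
Fix $d\ge1$, and let $\alpha_d$ be the largest value of $h$ on the quadrant
$i,j\ge M$. If this value is attained at $(i_0,j_0)$ and $N=\max(i_0,j_0)$, then
Lemma~\ref{lem:monotone} gives $h(i,j)=\alpha_d$ whenever $i,j\ge N$. So for
$n>2N$,
\[
B_X^{(d)}(n)=\sum_{i+j=n-1}h(i,j)
=(n-2N)\alpha_d+\sum_{i=0}^{N-1}\bigl(h(i,n-1-i)+h(n-1-i,i)\bigr).
\]
By Lemma~\ref{lem:monotone} again, the last sum is a bounded, nondecreasing,
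integer-valued function of $n$ for $n>2N$. It is therefore eventually constant.
The first and last assertions now follow from Proposition~\ref{prop:dim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
Take $X=X_{\bf w}$, so that $p_X=p_{\bf w}$. Among the subwords of length $n$,
only the prefix of ${\bf w}$ can fail to have a left extension. Thus
\eqref{eq:hyp} holds with $D=1$, and Theorem~\ref{thm:subshift} applies.
\end{proof}

\section{The total count for automatic words}\label{sec:regular}

The extendable boxes of dimension zero are the sets $\{u\}$ with $u$ a subword of
${\bf w}$. To decide which of them are maximal, let $\Eq(i,j,n)$ abbreviate
$(\forall t<n)\ w_{i+t}=w_{j+t}$, and let $\Phi(i,n)$ be the formula
\[
(\exists q<n)(\forall m)(\exists j,j')\
\Bigl[\Eq(i,j,n)\ \wedge\
(\forall t<m)\bigl(w_{j+t}\ne w_{j'+t}\iff t=q\bigr)\Bigr].
\]

\begin{lemma}\label{lem:formula}
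Let $u=w_i\cdots w_{i+n-1}$. Then $\Phi(i,n)$ holds if and only if the box
$\{u\}$ is not maximal.
\end{lemma}

\begin{proof}
Any $n$-box properly containing $\{u\}$ contains a word $v$ that differs from $u$
in exactly one position, and for any such $v$ the set $\{u,v\}$ is a box. So
$\{u\}$ fails to be maximal if and only if there are
${\bf x},{\bf y}\in X_{\bf w}$ such that ${\bf x}$ begins with $u$ and the two
words differ in exactly one position $q$, with $q<n$.

Given such ${\bf x}$ and ${\bf y}$, and given $m$, let $j$ and $j'$ be positions
at which their prefixes of length $\max(m,n)$ occur in ${\bf w}$. These witness
$\Phi(i,n)$. Conversely, suppose that $\Phi(i,n)$ holds, with witnesses $q$ and
$j_m,j'_m$. By compactness the sequence
$(\sigma^{j_m}{\bf w},\sigma^{j'_m}{\bf w})$ has a convergent subsequence in
$X_{\bf w}\times X_{\bf w}$, and its limit is a pair $({\bf x},{\bf y})$ of the
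required kind.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:automatic}]
Representing each subword by its first occurrence, we obtain from
Lemma~\ref{lem:formula} that
\[
B_{\bf w}^{(0)}(n)=
\#\{i\ge0:\ \neg\Phi(i,n)\ \wedge\ (\forall j<i)\,\neg\Eq(i,j,n)\}.
\]
This sequence is $k$-regular by (C). By (A) and Theorem~\ref{thm:affine}, the
difference $B_{\bf w}(n)-B_{\bf w}^{(0)}(n)$ is eventually affine. Hence
$B_{\bf w}(n)$ is $k$-regular by (B).
\end{proof}

\section{A question}\label{sec:question}

Our argument does not estimate the point from which $B_{\bf w}^{(d)}(n)$ is
affine, and the example in the introduction shows that this point cannot be
bounded in terms of $C$. When $m=k^e$, the word $0^m10^\infty$ is generated by an
automaton with $e+3$ states. So for automatic words the threshold can be
exponential in the number of states.

\begin{question}
For each $k\ge2$, is there a constant $c$ such that, whenever ${\bf w}$ is
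generated by a base-$k$ automaton with $s$ states, all the functions
$B_{\bf w}^{(d)}(n)$ with $d\ge1$ are affine on the range $n\ge c^s$?
\end{question}

\section*{AI Declaration}
This note, including the arguments not attributed to others, was produced by an
AI system.

\end{document}
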